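\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sw}{\mathsf{w}}
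\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bs}{\backslash}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Modular Heights of Shimura Curves of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper extends Yuan's formula \cite{Yu} for the modular height of a quaternionic Shimura curve from maximal level to arbitrary level. At maximal level, the integral structure on the Hodge bundle in \cite{Yu} comes from the dualizing sheaf of a stable model. We use the stable model at every level. We prove that the resulting height differs from Yuan's by a sum of local terms, and we compute these terms for all level subgroups at all places of odd residue characteristic. The main inputs are Yuan's theorem and Weinstein's description \cite{We} of the Lubin--Tate space at infinite level.

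We first state the formula, then relate it to earlier work, and then outline the proof.

\subsection{Stable modular height of the Shimura curve}

Let $F$ be a totally real number field, and let $\BB$ be a totally definite incoherent quaternion algebra over the adeles of $F$. Write $\Sigma_f$ for the set of finite places ramified in $\BB$, and $N_v$ for the norm of a finite place $v$. An open compact subgroup $U=\prod_v U_v$ of $\BB_f^\times$ determines a projective Shimura curve $X_U$ over $F$. Its Hodge bundle $L_U$ is the canonical bundle, corrected at the elliptic points and the cusps so as to be compatible with pull-back. At the archimedean places it carries the Petersson metric $\|d\tau\|=2\,\mathrm{Im}(\tau)$. See \cite[\S1.1]{Yu} for these objects and for the arithmetic Hodge bundle $\ol\CL_U$.

\begin{thm}[{Yuan \cite[Theorem 1.1]{Yu}}] \label{yuan}
If $U$ is maximal, then
$$
\frac{\widehat\deg(\hat c_1(\ol\CL_U)^2)}{2\deg(L_U)}
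=-\frac{\zeta_F'(-1)}{\zeta_F(-1)}-\frac12[F:\QQ]
+\sum_{v\in\Sigma_f}\frac{3N_v-1}{4(N_v-1)}\log N_v.
$$
\end{thm}

For smaller $U$, the bundle $\ol\CL_U$ of \cite{Yu} is defined by pull-back from maximal level, so its height does not see the level. There is, however, an integral structure on $L_U$ which is canonical at every level.

Fix a finite place $v$. Put $U'=U_vU'^v$, where $U'^v$ is a sufficiently small normal open subgroup of $U^v$. Then $L_{U'}$ is the logarithmic canonical bundle of $X_{U'}$. Over a finite extension of $F_v$, this curve, marked by its cusps, has a stable model. The logarithmic dualizing sheaf of that model defines a $v$-adic metric on $L_{U'}$. The metric descends to $L_U$, and the result does not depend on $U'^v$ (Lemma \ref{independence}). Together with the Petersson metrics, these metrics define a metrized $\QQ$-line bundle $\ol L_U^{\,\st}$. We call
$$
h^\st(X_U)=\frac{\widehat\deg(\hat c_1(\ol L_U^{\,\st})^2)}{2\deg(L_U)}
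$$
the \emph{stable modular height} of $X_U$. The numerator is computed on a model over a finite extension of $F$ and divided by the degree of the extension.

Wherever $U_v$ is maximal, this is Yuan's construction. If no auxiliary level is needed, as for the modular curve $X(N)$ with $N$ divisible by two coprime integers $\geq3$, then $\ol L_U^{\,\st}$ is the logarithmic dualizing sheaf of the stable model of $X_U$ itself, with the hyperbolic metric.

Denote by $U_v^1$ the group of elements of $U_v$ of reduced norm $1$. Our main result is the following.

\begin{thm}[stable modular height] \label{main}
For every open compact subgroup $U=\prod_vU_v$ of $\BB_f^\times$,
$$
h^\st(X_U)=-\frac{\zeta_F'(-1)}{\zeta_F(-1)}-\frac12[F:\QQ]
+\sum_{v\in\Sigma_f}\frac{3N_v-1}{4(N_v-1)}\log N_v
+\sum_{v\nmid\infty}\epsilon(U_v^1)\log N_v.
$$
Here $\epsilon(U_v^1)$ is a non-negative rational number which depends only on $(\BB_v,U_v^1)$ and vanishes if $U_v$ is maximal. For every $v\nmid2$, it is given in group-theoretic terms by \eqref{eps split} if $v\notin\Sigma_f$, and by \eqref{eps nonsplit} if $v\in\Sigma_f$.
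\end{thm}

Thus the height is completely determined whenever $U$ is maximal above $2$. We do not evaluate the local terms at $v\mid 2$ in general. There we express them through the skeleton of a local curve (Proposition \ref{local formula}), and for Eichler and principal levels at split places we determine them up to an absolutely bounded error (Corollary \ref{dyadic}).

\subsection{The local terms} \label{sec local terms}

Fix a finite place $v$. Write $K=F_v$ and $q=N_v$. Let $O$ be the valuation ring of $K$, with uniformizer $\varpi$, and normalize $\val(\varpi)=1$. Let $D$ be the quaternion division algebra over $K$, with maximal order $O_D$ and uniformizer $\Pi$. On both $M_2(K)$ and $D$, put $\nu=\val\circ\Nrd$. Let $G$ be $\SL_2(K)$ or $D^1$, according as $\BB_v$ is split or not. The Haar measures are normalized by
$$
\vol(\SL_2(O))=q-1,\qquad \vol(D^1)=1.
$$
Both groups are subgroups of
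$$
\GG=\{(g,b)\in\GL_2(K)\times D^\times:\det g=\Nrd b\}.
$$
Let $H$ be an open compact subgroup of $G$, contained in $\SL_2(O)$ in the split case. In the rest of this subsection, $q$ is odd.

\subsubsection*{A metric tree}

Let $\CB$ be the Bruhat--Tits tree of $\GL_2(K)$, with edges of length $1$ and base vertex $o=[O^2]$. For each of the three quadratic extensions of $K$, fix a copy $E\subset D$ and a $K$-linear bijection $\iota_E:K^2\to E$. Let $\CY_E$ be the set of maps $b\,\iota_E\,g^{-1}:K^2\to D$ with $(g,b)\in\GG$, and put $\CY=\coprod_E\CY_E$.

The image of $y=b\,\iota_E\,g^{-1}$ is a line over the field $E_y=bEb^{-1}$. Hence $E_y$ also acts on $K^2$, and $E_y^\times$ has a unique fixed point $z_y$ in $\CB$. If $E$ is unramified, then $z_y$ is a vertex, and we put $e=0$. Otherwise $z_y$ is the midpoint of an edge, and we put $e=1$. For $y,y'\in\CY_E$, let $y'^+$ be the $E_y$-linear part of $y'$, and put
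$$
l(y,y')=\nu\big(y'^+(\be)-y(\be)\big)-\nu\big(y(\be)\big),\qquad \be\in K^2\setminus\{0\}.
$$
This does not depend on $\be$.

For every $y\in\CY$, attach to $\CB$ a ray $\{(y,r):r\geq1\}$ with $(y,1)=z_y$. Identify $(y,r)$ with $(y',r)$ if $y,y'$ lie in the same $\CY_E$ and $1<r\leq q^{l(y,y')}$. We will see that the result is a tree $T$ with an action of $\GG$. Let $d\lambda$ be the length element on $T$ which is the given one on $\CB$ and is equal on the rays to
\begin{equation} \label{length}
d\lambda=c_e\,dr,\qquad c_0=\frac{q}{q^2-1},\quad c_1=\frac{q+1}{4(q-1)}.
\end{equation}
We give the quotient $H\bs T$ the length element $\vol(H_\xi)\,d\lambda$, where $H_\xi$ is the stabilizer of $\xi\in T$.

\subsubsection*{The genus function}

If $\xi$ is a vertex of $\CB$, then $H_\xi$ acts linearly on the curve $\mathsf x_1\mathsf x_2^q-\mathsf x_1^q\mathsf x_2=1$, through $\SL_2(\FF_q)$ in the split case and through the scalars $\mu_{q+1}$ in the nonsplit case. Let $g_H(\xi)$ be the genus of the quotient.

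Next let $\xi=(y,q^l)$, where $l\geq1$ is an integer with $l\equiv e\pmod 2$. Write $h=h^++h^-$ according to $\BB_v=E_y\oplus E_y^\perp$. Then $H_\xi=\{h\in H:\nu(h^+-1)\geq l\}$. Let $H_\xi'\supset H_\xi''$ be its subgroups defined by $\nu(h^-)>l/2$ and by $\nu(h^+-1)>l$ respectively. Put
\begin{equation} \label{genus}
2g_H(\xi)=q^{1-e}\,\frac{q-[H_\xi':H_\xi'']}{[H_\xi:H_\xi'']}.
\end{equation}
At all other points put $g_H=0$.

Let $\Gamma_H$ be the convex hull in $H\bs T$ of the ends of $H\bs\CB$ and the points where $g_H>0$. For $\xi\notin\CB$, let $g_H^+(\xi)$ be the sum of $g_H$ over all points of $H\bs T$ whose path to $H\bs\CB$ contains the image of $\xi$.

\subsubsection*{A Dirichlet problem}

For a piecewise affine function $f$ on a metric graph, let $\Delta f(\xi)$ be the sum of the outgoing slopes at $\xi$, and let $\CE(f)=\int f'^2$ be the energy. We consider the unique $f$ on $\Gamma_H$ which has the boundary values given below and satisfies
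\begin{equation} \label{laplace}
\Delta f(\xi)=2g_H(\xi)-2+\mathrm{valence}(\xi)
\end{equation}
at all other points.

In the split case, $\Gamma_H$ is a finite tree, and its boundary points are the ends $H\bs\PP^1(K)$, which lie at finite distance. For $\theta\in\PP^1(K)$, let $n_\theta(a)$ be an $\SL_2(O)$-conjugate of the one-parameter group $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ which fixes $\theta$. With $\int_Oda=1$, the boundary values are
\begin{equation} \label{boundary split}
f(\theta)=\frac{q}{q-1}\int_{\{a\in O\,:\,n_\theta(a)\notin H\}}\frac{da}{|a|}.
\end{equation}
If $d\theta$ is the $\SL_2(O)$-invariant probability measure, the local term is
\begin{equation} \label{eps split}
\epsilon(H)=\int_{\PP^1(K)}f(\theta)\,d\theta-\frac{\vol(H)}4\,\CE(f).
\end{equation}

In the nonsplit case, $\Gamma_H$ contains $\CB$, and its boundary points are the vertices $z$ of $\CB$. The boundary values are
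\begin{equation} \label{boundary nonsplit}
f(z)=c_0\int_1^\infty\Big(\vol(G_{(y,r)})+\big(2g_H^+(y,r)-1\big)\vol(H_{(y,r)})\Big)\,dr,
\end{equation}
for any $y$ with $z_y=z$. The integrand is a step function of bounded support. Let $o'$ be a vertex adjacent to $o$. For $S\subset\CB$, let $\CE_S$ be the energy on the part of $\Gamma_H$ which retracts to $S$. The local term is
\begin{equation} \label{eps nonsplit}
\epsilon(H)=\frac{f(o)+f(o')}2-\frac{\vol(H)}{4(q-1)}\Big(\CE_o(f)+\CE_{o'}(f)+(q+1)\,\CE_{(o,o')}(f)\Big).
\end{equation}

\subsection{Eichler and principal levels} \label{sec examples}

Let $H_0(n)$ and $H(n)$ be the Eichler subgroup and the principal congruence subgroup of $\SL_2(O)$ of level $\varpi^n$, and let $H_D(n)=D^1\cap(1+\Pi^nO_D)$. For odd $q$ and all $n$, Theorem \ref{explicit} evaluates their local terms as explicit rational functions of $q$. The first values are
\begin{align*}
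\epsilon(H_0(1))&=\frac{3q+1}{4(q+1)},\qquad\qquad
\epsilon(H_0(2))=\epsilon(H(1))=1-\frac{q-1}{4q(q+1)},\\
\epsilon(H_0(3))&=\frac32-\frac{(q-1)(q^3+q^2+4q+2)}{8q^4(q+1)},\\
\epsilon(H_D(1))&=0,\qquad\qquad
\epsilon(H_D(2))=\frac{6q^4-5q^3+3q^2-4q-2}{8q^4}.
\end{align*}
The first of these also follows from the classical model at Iwahori level. It is Yuan's term $\frac{3q-1}{4(q-1)}$ with $q$ replaced by $-q$.

\subsection{The case $F=\QQ$ and other related results}

Over $\QQ$, Theorem \ref{yuan} is due to Bost, K\"uhn \cite{Ku} and Kudla--Rapoport--Yang \cite{KRY}. Guo \cite{Gu} has extended it in another direction, to unitary Shimura varieties of higher dimension. The height of a stable model with its K\"ahler--Einstein metric is studied as an intrinsic invariant by Odaka \cite{Od} and Andreasson--Berman \cite{AB}.

For modular curves, the self-intersection of the dualizing sheaf has mostly been studied with the Arakelov metric. For $X_0(N)$ with $N$ squarefree and prime to $6$, it is asymptotic to $3g\log N$ by Abbes--Ullmo \cite{AU} and Michel--Ullmo \cite{MU}. This matches the limit $3/4$ of $\epsilon(H_0(1))$. Jorgenson--Kramer--Smajlovi\'c--Spilioti \cite{JKSS} find the next terms for the minimal regular model, for all $N$ prime to $6$. Semistable models are treated by Banerjee--Chaudhuri \cite{BC} for $X_0(p^2)$, and in the recent preprint \cite{X} for $X_0(p^r)$.

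The stable reduction of $X_0(p^n)$ for $n=2,3,4$ was found by Edixhoven \cite{Ed}, Coleman--McMurdy \cite{CM} and Tsushima \cite{Ts}. For odd $q$, Weinstein \cite{We} determined the components and the dual graph for the whole Lubin--Tate tower. The underlying tree of $T$ and the curves behind \eqref{genus} are his. A height depends also on the thicknesses of the nodes, and he points out that his method does not give them. The subtree $\CB$ appears already in Fargues \cite{Fa}. Over $\QQ_p$ with $p\geq5$, Helminck \cite{He} computed the lengths on $H\bs\CB$, and listed the lengths on the remaining branches as missing. Theorem \ref{skeleton} gives all the lengths, for both the Lubin--Tate tower and the Drinfeld tower.

\subsection{Idea of proof}

\subsubsection*{Reduction to a local problem}
The stable metric and the metric pulled back from maximal level differ by a function $f$ on the Berkovich curve. The two heights differ by the mean of $f$ minus a multiple of its energy. All the energy lies in copies of a curve $W_H$ of the Lubin--Tate tower or the Drinfeld tower. So we need the skeleton of $W_H$ as a metric graph, with its genera.

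\subsubsection*{Points of positive genus}
The two towers have the same limit $M$. Relative to a CM point $y$, a point $x$ of $M$ has a linear part $x^+$ and a conjugate-linear part $x^-$, and $M$ is given by one quadratic equation in $x^\pm$. Weinstein's curves can be read off from this equation. We rederive them in the form we need, and we use a genus count, instead of non-abelian Lubin--Tate theory, to see that there are no others.

\subsubsection*{The Green's function}
The new ingredient is the function $\Lambda_y(x)=\val(x^+-y^+)/\val(y^+)$. It has a single pole, at $y$. Its average over $H$ is harmonic on $W_H$ away from that pole, and so it measures length along the path from $y$ to $H\bs\CB$. This gives \eqref{length}. The idea of computing an intersection number at finite level as an integral over the level group at infinite level is due to Q.~Li \cite{Li}, who applied it to CM cycles on Drinfeld's regular models.

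\subsection{Notations and conventions}

Let $C$ be a completed algebraic closure of $K$, with $|\cdot|=q^{-\val}$. Curves over $C$ are viewed as Berkovich spaces. The annulus $0<\val(\tau)<s$ has length $s$. The completed residue field at a point $x$ is $\CH(x)$, and its residue field is $\widetilde\CH(x)$. The genus $g(x)$ is that of $\widetilde\CH(x)$ if $x$ is of type $2$, and is $0$ otherwise. For a quadratic extension $E$ of $K$, let $E^1$ be the group of elements of norm $1$, and put $E^1_l=\{\tau\in E^1:\nu(\tau-1)\geq l\}$.

The residue characteristic is arbitrary in \S\ref{sec reduction}, and is odd from \S\ref{sec genus} on.

\section{Reduction to a local problem} \label{sec reduction}

In this section we prove all of Theorem \ref{main} except its last sentence.

\subsection{Stable metrics} \label{sec stable}

We recall some standard consequences of semistable reduction. See \cite{BPR, ABBR, Th}.

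\begin{enumerate}[(a)]
\item The \emph{skeleton} of a smooth curve without boundary is the complement of the union of its open discs. For a simply connected curve among those considered below, it is the convex hull of the ends and the points of positive genus.

\item Let $X$ be a projective curve over $C$ and $S$ a finite set of points, such that $\Omega^1_X(S)$ is ample. The stable marked model defines the \emph{stable metric} on $\Omega^1_X(S)$. If $\tau$ identifies a maximal open disc of $X\setminus S$ with the open unit disc, then $\|d\tau\|=1$. The curvature is the non-negative measure $\mu$ on the skeleton of $X\setminus S$ with mass $2g(\xi)-2+\mathrm{valence}(\xi)$ at $\xi$.

\item Let $\phi:X'\to X$ be finite and \'etale outside $S$, and mark $X'$ by $\phi^{-1}(S)$. We call $f=\log_q(\phi^*\|\cdot\|/\|\cdot\|')$ the \emph{discrepancy} of $\phi$. Every maximal disc of $X'\setminus\phi^{-1}(S)$ is mapped into a maximal disc of $X\setminus S$. On it, $f$ is the valuation of the derivative of $\phi$, which is a non-negative constant. We have $\Delta f=\mu'-\phi^*\mu$. Replacing $\phi^*\|\cdot\|$ by $\|\cdot\|'$ increases the arithmetic self-intersection number by $\log q$ times
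\begin{equation} \label{difference}
\int f\,(\phi^*\mu+\mu')=2\int f\,\phi^*\mu-\CE(f).
\end{equation}

\item The quotient map by a finite group acting faithfully multiplies lengths along a segment by the order of the stabilizer of the segment.

\item The valuation of an invertible analytic function is harmonic. A harmonic function is constant on any relatively compact open set with a single boundary point.
\end{enumerate}

\subsection{The local towers} \label{sec towers}

There is a perfectoid space $M$ over $C$, with an action of $\GG$, which is a connected component both of the Lubin--Tate space and of the Drinfeld space at infinite level \cite{We, SW, FGL}. For an open compact subgroup $H$ of $\SL_2(K)$ or of $D^1$, the quotient $W_H=H\bs M$ is a connected smooth curve. The curve $W_{\SL_2(O)}$ is the open unit disc, and $W_{D^1}$ is Drinfeld's half plane $\Omega$. If $H'$ is normal in $H$, then $W_{H'}\to W_H$ is an \'etale Galois cover with group $H/H'$. For either tower, $M=\varprojlim W_H$ as a topological space. If $x_H$ denotes the image of $x\in M$, then the union of the fields $\CH(x_H)$ is dense in $\CH(x)$. The action of $\GG$ identifies the curves attached to conjugate subgroups.

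Return to the Shimura curve. Choose a maximal order of $\BB_v$ whose unit group $U_{0,v}$ contains $U_v$. Let $X_0$ be the curve of level $U_{0,v}U^v$, and put $H=U_v^1$. The following facts hold over $C$ when $U^v$ is sufficiently small, depending on $U_v$. See \cite{Ca, KM} for the split case and \cite{BZ} for the nonsplit case.

\begin{enumerate}[(G1)]
\item The canonical model $\CX_0$ of $X_0$, marked by its cusps, is stable. Shrinking $U^v$ replaces $\CX_0$ by a finite cover which is \'etale outside the cusps and tame along them, and it replaces $X_U$ by the pull-back of this cover.
\item In the split case, $\CX_0$ is smooth. The preimage in $X_U$ of a residue disc without cusp is the deformation space, with $U_v$-level structure, of a one-dimensional $\varpi$-divisible $O$-module of height $2$. At Iwahori level the special fiber consists of two copies of that of $\CX_0$, crossing transversally at the supersingular points.
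\item In the nonsplit case, each component of $X_0$ is a free quotient of $\Omega$ with bipartite dual graph. The pull-back of $X_U$ to $\Omega$ is a disjoint union of curves $W_{bHb^{-1}}$ with $b\in D^\times$.
\end{enumerate}

\begin{lem} \label{independence}
For sufficiently small $U^v$, the stable metric at $v$ is compatible with shrinking $U^v$.
\end{lem}

\begin{proof}
By (G1), the cover of $X_0$ splits over every open disc without cusp. By (c), the same holds for the cover of $X_U$. Hence this cover maps maximal discs isomorphically onto maximal discs, and its discrepancy is $0$.
\end{proof}

\subsection{The local formula}

Let $f$ be the discrepancy of $X_U\to X_0$, and let $\mu_0$ be the pull-back to $X_U$ of the curvature of $X_0$. Put
\begin{equation} \label{eps global}
\epsilon_v=\frac1{\deg(L_U)}\Big(\int f\mu_0-\frac12\CE(f)\Big).
\end{equation}
By \eqref{difference}, this is a non-negative rational number. It does not change when $U^v$ is shrunk. By the projection formula, $h^\st(X_U)$ is the right-hand side of Theorem \ref{yuan} plus $\sum_v\epsilon_v\log N_v$.

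By (c), the function induced by $f$ on $W_H$ is determined by the map from $W_H$ to the disc or to $\Omega$.

\begin{prop} \label{local formula}
The number $\epsilon_v$ depends only on $(\BB_v,H)$. More precisely, use the skeleton and the genus function of $W_H$ in place of $\Gamma_H$ and $g_H$.
\begin{enumerate}[(1)]
\item In the split case, $f$ satisfies \eqref{laplace} and \eqref{boundary split}, and $\epsilon_v$ is given by \eqref{eps split}. Here an end of the tower is labelled by the line $\theta\subset K^2$ which corresponds to the connected part of the $\varpi$-divisible module on the adjacent ordinary locus.
\item In the nonsplit case, $f$ satisfies \eqref{laplace} away from the points above the vertices of $\CB\subset\Omega$, and $\epsilon_v$ is given by \eqref{eps nonsplit}. Here $f(z)$ denotes the $\mu_0$-mean of $f$ over the points above $z$.
\end{enumerate}
\end{prop}

\begin{proof}
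Equation \eqref{laplace} holds outside the support of $\mu_0$ by (b) and (c).

Consider the split case. The measure $\mu_0$ is supported above the generic points of the special fiber of $\CX_0$. Choose $N$ such that $U_v$ contains the principal congruence subgroup of level $\varpi^N$. By Serre--Tate theory, an ordinary residue disc of $X_0$ is a Lubin--Tate group. At level $\varpi^N$, each component of its preimage is the same disc, mapping by $[\varpi^N]$. The stabilizer of a component with label $\theta$ is $n_\theta(O/\varpi^N)$. For $a\neq0$, the element $n_\theta(a)$ acts as translation by a torsion point of valuation
$$
\frac{q^{1-N}}{(q-1)|a|}.
$$
For the quotient by a group of translations, the valuation of the derivative is the sum of these numbers over the nonzero elements of the group. So $f$ is the sum over those $a\in O/\varpi^N$ with $n_\theta(a)\notin H$. This is \eqref{boundary split}. By Galois symmetry, all labels have the same weight for $\mu_0$. This gives the first term of \eqref{eps split}.

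The ordinary discs carry no energy. By the theory of the Tate curve, the preimage of a cuspidal disc is a union of discs with one cusp each, and $f$ is constant on each of them. If $s$ is the number of supersingular points, then (G2) gives $(q+1)\deg L_0=2\deg L_0+2s$, where $L_0$ is the Hodge bundle of $X_0$. Hence the supersingular locus of $X_U$ consists of
$$
\frac{q-1}2\,\deg(L_0)\,\frac{[\GL_2(O):U_v]}{[\SL_2(O):H]}=\frac{\vol(H)}2\deg(L_U)
$$
copies of $W_H$. This gives the second term of \eqref{eps split}.

In the nonsplit case, $f$ is invariant under the action of $\SL_2(K)$ on $W_H$. This group has one orbit of edges and two orbits of vertices in $\CB$. The dual graph of $X_0$ has $q+1$ edges for each pair of vertices of opposite parity. The mass of $\mu_0$ on $W_H$ above a vertex is $(q-1)/\vol(H)$. Now \eqref{eps nonsplit} follows from \eqref{eps global} and (G3).
\end{proof}

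From now on we write $\epsilon(H)$ for $\epsilon_v$.

\begin{cor} \label{dyadic}
At a split place of any residue characteristic, $\frac12\int f\,d\theta\leq\epsilon(H)\leq\int f\,d\theta$. Moreover,
$$
\frac n2-\frac q{q^2-1}\leq\epsilon(H_0(n))\leq\Big\lceil\frac n2\Big\rceil,\qquad
n-\frac q{q^2-1}\leq\epsilon(H(n))\leq n.
$$
\end{cor}

\begin{proof}
The first two inequalities follow from the two sides of \eqref{difference}. For $H(n)$ we have $f(\theta)=n$. The group $H_0(n)$ is the pointwise stabilizer of a path $[0,n]$ in $\CB$ starting at $o$. If $j\in[0,n]$ is the projection of $\theta$ to this path, then $n_\theta(a)$ fixes the path exactly when $\val(a)\geq\max(0,n-2j)$. Hence
\begin{equation} \label{eichler boundary}
f(\theta)=\max(0,n-2j).
\end{equation}
Also $\int j\,d\theta\leq\sum_{d\geq1}(q+1)^{-1}q^{1-d}=q/(q^2-1)$. This gives the lower bound for $H_0(n)$ and the upper bound for $H(n)$.

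The height $h^\st$ is invariant under conjugation of $U$, and by \eqref{difference} it does not decrease when $U$ is shrunk. The Eichler group of level $\varpi^n$ contains a conjugate of the principal group of level $\varpi^{\ceil{n/2}}$. The other two bounds follow.
\end{proof}

\section{Points of positive genus} \label{sec genus}

From now on $q$ is odd. In this section we find the points of positive genus of every $W_H$, and show that $W_H$ is simply connected. For the Lubin--Tate tower, these results are essentially contained in \cite{We}.

\subsection{The equation at infinite level}

We recall the description of $M$ from \cite[\S2]{We} and \cite[\S2.10]{BW}. Let $C'$ be a complete algebraically closed extension of $C$. Let $V$ and $V_1$ be the $K$-vector spaces of $C'$-points of the universal covers of the one-dimensional formal $O$-modules of heights $2$ and $1$. A coordinate $a\mapsto\ul a$ identifies each of them with the maximal ideal of the tilt $C'^\flat$, and $\ul{a+b}\equiv\ul a+\ul b$ modulo $\ul a\,\ul b$. Put $\val(a)=\val(\ul a)$. Write $\{c\}$ for the element of $V_1$ with coordinate $c$.

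The algebra $D$ acts on $V$. In the coordinate, $\Pi$ acts by the $q$-th power and $\zeta\in\mu_{q^2-1}$ acts by multiplication. Thus $\val(ba)=q^{\nu(b)}\val(a)$. On $V_1$, multiplication by $\varpi$ multiplies valuations by $q$. The determinant
\begin{equation} \label{delta}
\delta:V\times V\to V_1,\qquad \delta(a,a')=\sum_{i\in\ZZ}(-1)^i\{\ul a^{\,q^i}\ul{a}'^{\,q^{1-i}}\},
\end{equation}
is $K$-bilinear and alternating, and $\delta(ba,ba')=\Nrd(b)\,\delta(a,a')$. There is a nonzero $t\in V_1$, defined over $C$, such that
$$
M(C')=\{x\in\mathrm{Hom}_K(K^2,V):\delta(x(1,0),x(0,1))=t\}.
$$
The element $(g,b)\in\GG$ acts by $x\mapsto bxg^{-1}$. The coordinates of the $x(\be)$ are functions on the tilt of $M$. Hence so is the coordinate of any $D$-linear combination of the $x(\be)$ and of constants. Applying $\sharp$ gives an analytic function on $M$ with the same valuation.

The \emph{leading coefficient} of $a\in V$ is the residue of $\ul a/c$, where $c\in C^\flat$ has the same valuation as $\ul a$. We call $a$ \emph{generic} if its leading coefficient is defined and is transcendental over $\ol\FF_q$.

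\begin{lem} \label{solve}
Assume that $C'^\flat$ is spherically complete. Let $a\in V$ and $c\in V_1$ be nonzero. Then $\delta(a,a')=c$ has a solution with $\val(c)=\min_i\big(q^i\val(a)+q^{1-i}\val(a')\big)$.
\end{lem}

\begin{proof}
The function $\phi(s)=\min_i(q^i\val(a)+q^{1-i}s)$ is an increasing bijection of $(0,\infty)$. The map $\delta(a,\cdot)$ sends valuations $\geq s$ to valuations $\geq\phi(s)$. On leading coefficients it is a combination of one or two distinct powers of Frobenius with nonzero coefficients, so it is surjective. Now apply transfinite successive approximation.
\end{proof}

\subsubsection*{CM points}

Given a basis $\be_1,\be_2$ of $K^2$, define the \emph{slope} of $y\in\CY$ to be $\beta_y=y(\be_2)y(\be_1)^{-1}\in E_y$.

\begin{lem} \label{CM}
The slope maps $\CY$ onto $D\setminus K$, and its fibers are the sets $E_y^1\,y$. For each $E$, there is $a_E\in V$, defined over $C$, such that $y(\cdot)a_E\in M(C)$ for all $y\in\CY_E$.
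\end{lem}

\begin{proof}
Write $D=E\oplus Ej$ with $j\alpha=\bar\alpha j$. Then $j^2\in K^\times$ is not a norm from $E$. Let $\sigma$ be the conjugation on $K^2=E$. The group $\GL_2(K)\times D^\times$ is transitive on the slopes which generate a field isomorphic to $E$. The stabilizer of the slope of $\iota_E$ is the union of $E^\times\times E^\times$ and $E^\times\sigma\times E^\times j$. The character $\Nrd(b)/\det(g)$ maps the first set onto the norms and the second onto the non-norms. This proves the first assertion.

The Tate module of a Lubin--Tate group of $E$ gives $a\in V$ such that $\iota_E(\cdot)a$ has determinant in $K^\times t$. Replacing $a$ by $\alpha a$ with $\alpha\in E^\times$, or by $ja$, multiplies this determinant by $\alpha\bar\alpha$, or by $j^2$. So it can be made equal to $t$.
\end{proof}

We view $\CY$ as a subset of $M(C)$. Fix $y\in\CY$ and write $E=E_y$. After moving $y$ by $\GG$, we may assume that $E=K(\beta)$, where $\beta=\zeta\Pi^e$, $\zeta\in\mu_{q^2-1}$ and $\bar\beta=-\beta$. Identify $K^2$ with $E$, and put $a=y(1)\in V$. Every $x$ can be written as
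$$
x(\alpha)=\alpha x^++\bar\alpha x^-,\qquad x^\pm\in V.
$$
Put
$$
w=x^+-a,\qquad \Lambda_y(x)=\val(w)/\val(a).
$$
The function $\Lambda_y$ does not depend on the choices. If $y'$ lies in the same $\CY_E$ as $y$, then $\Lambda_y(y')=q^{l(y,y')}$.

The pairing $\pair{u,u'}=\delta(u,\beta u')$ is symmetric. The equation of $M$ is $\pair{x^+,x^+}-\pair{x^-,x^-}=\pair{a,a}$, that is,
\begin{equation} \label{quadric}
\pair{x^-,x^-}=2\pair{a,w}+\pair{w,w}.
\end{equation}
By \eqref{delta}, the $i$-th term of $\pair{u,u'}$ is a root of unity times $\ul u^{\,q^i}\ul u'^{\,q^{1+e-i}}$. The leading term of $\pair{u,u}$ is $-2\zeta\ul u^{\,q+1}$ if $e=0$, and $-\zeta\ul u^{\,2q}$ if $e=1$. In particular, $w=0$ forces $x^-=0$. So $y$ is the only point where $\Lambda_y=\infty$.

An element $h$ of $\SL_2(K)$ or of $D^1$ acts by
\begin{equation} \label{action}
x^+\mapsto\alpha x^++\gamma x^-,\qquad x^-\mapsto\alpha'x^-+\gamma'x^+,
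\end{equation}
where $\alpha,\alpha'\in\{h^+,\ol{h^+}\}$, and $\gamma,\gamma'\in D$ satisfy $\nu(\gamma)=\nu(\gamma')=\nu(h^-)$. Hence
\begin{equation} \label{lambda orbit}
\Lambda_y(hy)=q^{\nu(h^+-1)}.
\end{equation}

For $X\in M_2(K)$, define the \emph{depth} of $X$ at $z_y$ as $-\log_q$ of its operator norm on $K^2=E$. Since $X^\pm=\frac12(X\pm\beta X\beta^{-1})$, the depth is $\frac12\min(\nu(X^+),\nu(X^-))$.

\subsection{Three families of curves}

For $l=2m+e\geq1$, let $S(y,l)$ be the set of points of $M$ at which $\Lambda_y=q^l$ and $w$ is generic. For a vertex $z=[O\be_1+O\be_2]$, let $S(z)$ be the set of points at which $x(\be_1)$ and $x(\be_2)$ are generic of valuation $\val\delta(x(\be_1),x(\be_2))/(q+1)$.

On $S(z)$, the leading coefficients of $x(\be_1),x(\be_2)$ satisfy $\mathsf x_1\mathsf x_2^q-\mathsf x_1^q\mathsf x_2=1$ after scaling. It follows that $S(z)$ does not depend on the basis, and that the stabilizer of $z$ in $G$ acts as in \S\ref{sec local terms}. The set $S(z)$ is not empty: choose $x(\be_1)$ generic and apply Lemma \ref{solve}.

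\begin{lem} \label{curves}
\begin{enumerate}[(1)]
\item The set $S(y,l)$ is not empty. On it, $x^-$ is generic, and $\val(x^-)/\val(a)$ is $q^m$ if $e=0$, and $q^m(q+1)/2$ if $e=1$. After scaling, suitable Frobenius powers $\su,\sw$ of the leading coefficients of $x^-,w$ satisfy
$$
Z_0:\ \sw^q+\sw=\su^{q+1}\quad(e=0),\qquad Z_1:\ \sw^q+\sw=\su^2\quad(e=1).
$$
\item Let $h\in G$ with $\nu(h^+-1)\geq l$. Then $\nu(h^-)\geq l/2$, and $h$ preserves $S(y,l)$. It acts by $(\su,\sw)\mapsto(\su+k_1,\sw+k_2\su+k_3)$. The constants $k_1,k_2$ are both nonzero if $\nu(h^-)=l/2$, and both zero otherwise. Moreover, $k_3\neq0$ if and only if $\nu(h^+-1)=l$.
\item The space of invariants of $\{h\in H:\nu(h^+-1)\geq l\}$ in the first cohomology of the smooth completion of $Z_e$ has dimension \eqref{genus}.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Lambda_y=q^l$, the dominant terms of $\pair{a,w}$ are those with $i=m+e$ and $i=m+e+1$. They involve $\ul w^{\,q^{1-m}}$ and $\ul w^{\,q^{-m}}$, and have valuation $(q+1)q^{m+e}\val(a)$. The valuation of $\pair{w,w}$ is larger. So \eqref{quadric} gives the valuation of $x^-$ and the equations.

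With $u=x^-+w$, equation \eqref{quadric} becomes $\pair{u,u}=2\pair{a+u,w}$, which is linear in $w$. Choose $u$ generic, of the valuation prescribed for $x^-$. Lemma \ref{solve} gives a solution with $\val(w)=q^l\val(a)>\val(u)$. This is a point of $S(y,l)$, which proves (1).

In (2), the bound on $\nu(h^-)$ follows from $\Nrd(h^+)+\Nrd(h^-)=1$. By \eqref{action}, $w$ is replaced by $\alpha w+\gamma x^-+(\alpha-1)a$. The terms $\gamma x^-$ and $\gamma'x^+$ have valuations at least those of $w$ and $x^-$ respectively, with equality exactly when $\nu(h^-)=l/2$. This gives the formula for the action.

The first cohomology has dimension $q^{1-e}(q-1)$. It contains each nontrivial character of the group of the $q$ translations of $\sw$ with multiplicity $q^{1-e}$. So a nontrivial translation has trace $-q^{1-e}$. If $k_1\neq0$, then $e=0$ and the only fixed point is at infinity. There the uniformizer $\su/\sw$ is changed by a function of order $2$, so the trace is $0$. Averaging the traces gives (3).
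\end{proof}

Let $z$ be a vertex or a midpoint. Choose a basis such that $z=[O\be_1+O\be_2]$, or such that $z$ is the midpoint between this vertex and $[O\varpi\be_1+O\be_2]$. Then $z_y=z$ if and only if $\beta_y$ lies in
$$
D_0=\{\beta'\in O_D:\beta'\bmod\Pi\notin\FF_q\},\qquad\text{respectively}\qquad D_1=\Pi O_D^\times.
$$
For $l\geq1$, let $D_{e,l}$ be the set of classes of $D_e$ modulo $\Pi^{e+\ceil{l/2}}$, and put $s_l=|D_{e,l}|\cdot[E^1:E^1_l]$. Explicitly,
\begin{equation} \label{sl}
s_{2m}=(q^2-1)q^{3m-2}\quad(e=0),\qquad s_l=2(q^2-1)q^{l+\ceil{l/2}-2}\quad(e=1).
\end{equation}

\begin{lem} \label{disjoint}
A point of $S(y,l)$ determines $z_y$, $l$ and the class of $\beta_y$ in $D_{e,l}$. If $\tau\in E^1\setminus E^1_l$, then $S(\tau y,l)$ is disjoint from $S(y,l)$. The sets $S(z)$ are disjoint from each other and from all $S(y,l)$. Consequently, for given $z$ and $l$, at least $s_l$ of the sets $S(y,l)$ with $z_y=z$ are pairwise disjoint.
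\end{lem}

\begin{proof}
Let $x\in S(y,l)$. For every $\be\neq0$, the elements $x(\be)$ and $y(\be)$ have the same leading term. So the lattices $\{\be:\val x(\be)\geq c\}$ are the $O_E$-lattices, and they determine $z_y$. Take $\be_1=1\in E$. The element
$$
x(\be_2)-\beta_y\,x(\be_1)=(\bar\beta_y-\beta_y)\,x^-
$$
is generic, while no element of $D\,x(\be_1)$ is generic. Hence, for $\beta'\in D$,
$$
\val\big(x(\be_2)-\beta'x(\be_1)\big)=\min\big(q^e\val(x^-),\ q^{\nu(\beta'-\beta_y)}\val(a)\big).
$$
The maximum over $\beta'$ determines $l$, and it is attained exactly on the class of $\beta_y$. It is larger than $\val x(\be_1)$. For $x\in S(z)$, the same lattices determine $z$, and the maximum is $\val x(\be_1)$.

A common point of $S(y,l)$ and $S(\tau y,l)$ gives $\val(\tau a-a)\geq q^l\val(a)$, so $\tau\in E^1_l$. The last assertion now follows from Lemma \ref{CM}.
\end{proof}

\subsection{The genus count}

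Write $W_N=W_{H(N)}$. By the genus of $W_N$ we mean its first Betti number plus the sum of the genera of its points.

\begin{lem} \label{total genus}
Twice the genus of $W_N$ is $(q+1)q^{N-1}(q^{2N-1}-2)+2$.
\end{lem}

\begin{proof}
Let $\CR$ be Drinfeld's deformation ring of level $\varpi^N$, with universal level structure $\phi:(O/\varpi^N)^2\to\CR$. It is a regular local ring, and $\phi$ sends any basis to a regular system of parameters \cite{Dr}. Up to units, $\varpi$ is the product of the $\phi(\be)$ over all primitive $\be$. For $j<N$, up to a unit, $\phi(\varpi^j\be)$ is the product of the $\phi(\be')$ over $\be'\equiv\be\pmod{\varpi^{N-j}}$.

The ring $\CR$ contains the integers of the $N$-th Lubin--Tate extension, whose ramification index is $(q-1)q^{N-1}$, and $W_N$ is the geometric generic fiber of $\CR$ over that subring \cite{St}. By unique factorization, the special fiber is reduced. It has one smooth branch for each of the $r=(q+1)q^{N-1}$ points of $\PP^1(O/\varpi^N)$. Two branches whose lines agree exactly modulo $\varpi^j$ meet with multiplicity $q^{2j}$. So one branch meets all the others with total multiplicity
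$$
q^N+\sum_{j=1}^{N-1}(q-1)q^{N-1-j}q^{2j}=q^{2N-1}.
$$
The singularity therefore has delta invariant $d=rq^{2N-1}/2$. Its formal fiber has genus $d-r+1$, as one sees by comparing arithmetic genera with a semistable model.
\end{proof}

Put $\alpha_h=(q^{3h}-1)/(q^2+q+1)$, and
\begin{equation} \label{gamma}
\gamma_{2h}=q(q-1)+q^2(q^2-1)\alpha_h,\qquad \gamma_{2h-1}=2(q^2-1)\alpha_h.
\end{equation}
By \eqref{sl}, $\gamma_L$ is the sum of $s_l\,q^{1-e}(q-1)$ over $1\leq l\leq L$ with $l\equiv L\equiv e\pmod 2$, plus $q(q-1)$ if $e=0$. Let $B_i$ be the number of points of $\CB$ at distance $i/2$ from $o$. Thus $B_0=1$, and $B_i=(q+1)q^{\ceil{i/2}-1}$ for $i\geq1$.

\begin{prop} \label{count}
Each $S(z)$ is a single point $\xi(z)$, and each $S(y,l)$ is a single point $\xi(y,l)$. For given $z_y$ and $l$, there are exactly $s_l$ points $\xi(y,l)$. Let $H$ be an open compact subgroup of $\SL_2(K)$ or $D^1$. If $x\in M$ is one of these points, then $g(x_H)$ is the genus of the quotient of the corresponding curve by $H_x$. For all other $x$ we have $g(x_H)=0$.
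\end{prop}

\begin{proof}
For any $x$, the extension $\widetilde\CH(x)/\widetilde\CH(x_H)$ is normal, and $H_x$ maps onto its automorphism group. So the $H_x$-invariants of $\widetilde\CH(x)$ are purely inseparable over $\widetilde\CH(x_H)$.

Let $z$ be at distance $i/2\leq N-1$ from $o$. For $h\in H(N)$, the depth of $h-1$ at $z$ is at least $N-i/2$. Hence $H(N)$ preserves $S(z)$ if $z$ is a vertex, it preserves $S(y,l)$ if $z_y=z$ and $l\leq 2N-2-i$, and it acts trivially on the corresponding curves. Every point in the image of such a set in $W_N$ therefore has at least the genus of the curve. Take the disjoint sets provided by Lemma \ref{disjoint}. Their images are disjoint, so twice the genus of $W_N$ is at least
$$
\sum_{i=0}^{2N-2}B_i\,\gamma_{2N-2-i}.
$$
This is equal to the number in Lemma \ref{total genus}. Indeed, after multiplying by $X^N$ and summing over $N\geq1$, both become
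$$
\frac{q(q-1)X(1+X)(1-qX)+2(q^2-1)^2X^2}{(1-X)(1-qX)(1-q^3X)}.
$$
So all our inequalities are equalities. Each image is a single point, of exactly the expected genus. There is no other point of positive genus, and $W_N$ is simply connected. Any given set $S(y,l)$ can be included in the disjoint family. Letting $N$ grow proves the first two assertions.

Now let $H$ be arbitrary. The field $\widetilde\CH(x_H)$ is finitely generated, so it lies in $\widetilde\CH(x_{H(N)})$ for large $N$. This gives the last assertion. If $x$ is one of our points, with curve $Z$, then for the same reason the compositum of $\widetilde\CH(x_H)$ and the function field of $Z$ has the genus of $Z$. So its first cohomology is that of $Z$ as a representation of $H_x$. Taking invariants gives $g(x_H)$.
\end{proof}

\subsection{The Bruhat--Tits tree}

\begin{lem} \label{tree}
\begin{enumerate}[(1)]
\item For every open subgroup $H$ of $\SL_2(O)$ or $D^1$, the curve $W_H$ is simply connected.
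\item Every point of $\CB\subset\Omega$ has exactly one preimage in $M$, and the preimage of a vertex $z$ is $\xi(z)$. Thus $\CB$ embeds $\GG$-equivariantly in $M$.
\item Every connected component of $W_H\setminus(H\bs\CB)$ is relatively compact.
\end{enumerate}
\end{lem}

\begin{proof}
The point $\xi(o)$ is fixed by $\SL_2(O)\times D^1$. Take a closed disc in $W_{\SL_2(O)}$ which contains its image. This disc is stable under $D^1$. Every component of its preimage in $W_N$ maps onto it, and so contains the image of $\xi(o)$. Hence this preimage is a compact tree. It follows that the preimage $M'$ of the disc in $M$ is connected, and that every continuous map $M'\to\RR/\ZZ$ lifts to $\RR$.

Suppose that $W_H$ contains a circle. Take $M'$ so large that its image contains the circle, and lift a retraction onto the circle to a function $M'\to\RR$. The group $H$ changes this function by integer constants. These constants form a bounded group, so they vanish. The function then descends to the circle, which is impossible. This proves (1).

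The only point of $\Omega$ fixed by $\SL_2(O)$ is $o$. So $\xi(z)$ maps to $z$. Let $H$ be normal in $D^1$. The group $D^1/H$ fixes the images of $\xi(z)$ and $\xi(z')$ in the tree $W_H$, and hence fixes the path between them pointwise. This path therefore maps bijectively onto $[z,z']\subset\Omega$, and is the full preimage of $[z,z']$. This proves (2).

Finally, the composition $M\to\Omega\to\CB$ is proper, and by (2) it is locally constant outside $\CB$. This proves (3).
\end{proof}

\section{The Green's function}

In this section we compute the lengths in $W_H$ and identify its skeleton with $\Gamma_H$.

\subsection{Harmonicity}

Fix $y\in\CY$. For an open subgroup $H$ of $\SL_2(O)$ or $D^1$, define a function on $W_H$ by
$$
\Lambda_y^H(x_H)=\int_H\Lambda_y(hx)\,dh.
$$
Let $R_{y,H}$ be the path from $y_H$ to $H\bs\CB$ in the tree $W_H$. The diagonal torus $E_y^\times\subset\GG$ fixes $y$. So $y$ retracts to $z_y$, and $R_{y,H}$ ends at the image of $z_y$.

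\begin{lem} \label{harmonic}
On any compact subset of $M\setminus\{y\}$, we have $\Lambda_y^H=\vol(H)\Lambda_y$ for all sufficiently small $H$. For every $H$, the function $\Lambda_y^H$ is harmonic on $W_H\setminus\{y_H\}$, and it is locally constant outside $R_{y,H}\cup(H\bs\CB)$.
\end{lem}

\begin{proof}
Let $x\neq y$. The analytic function $\ul w^\sharp$ does not vanish at $x$. By the density statement in \S\ref{sec towers}, there is a function $\varphi$, defined near the image of $x$ at some finite level, such that $|\ul w^\sharp-\varphi|<|\varphi|$ at $x$. This inequality persists in a neighborhood of $x$. There $\Lambda_y$ is a constant multiple of $\val(\varphi)$. The first assertion follows by compactness.

It also follows that, locally on $W_H\setminus\{y_H\}$, the function $\Lambda_y^H$ is a constant times the trace of a harmonic function from a finite Galois cover. So it is harmonic. By Lemma \ref{tree}, each component of the complement of $R_{y,H}\cup(H\bs\CB)$ is relatively compact with one boundary point. Now use \S\ref{sec stable}(e).
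\end{proof}

\begin{lem} \label{core values}
The restriction of $\Lambda_y$ to $\CB$ is harmonic outside $z_y$ for the standard metric. Its maximum is $\Lambda_y(z_y)=1$, and the sum of its outgoing slopes at $z_y$ is $-1/c_e$.
\end{lem}

\begin{proof}
The group $D^1$ fixes $\CB$ pointwise, and $\Omega$ induces the standard metric on $\CB$. So the harmonicity follows from Lemma \ref{harmonic} with $H=D^1$.

The function $\Lambda_y$ is invariant under the diagonal torus $E^\times$. Every vertex is equivalent under this torus to $z=[O+\varpi^dO\beta]$ for some $d\geq0$, at distance $d+e/2$ from $z_y$. At $\xi(z)$, the elements $x(1)$ and $x(\varpi^d\beta)$ have valuation $q^d\val\pair{a,a}/(q+1)$. Since $2x^+=x(1)+\beta^{-1}x(\beta)$, the element $x^+$ is generic of valuation $q^{-d-e}\val\pair{a,a}/(q+1)$. Hence
$$
\Lambda_y(z)=q^{-d}\quad(e=0),\qquad \Lambda_y(z)=\frac{2}{q+1}\,q^{-d}\quad(e=1).
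$$
If $e=0$, the slopes at $z_y$ add up to $-(q+1)(1-q^{-1})=-1/c_0$. If $e=1$, harmonicity at the two vertices with $d=0$ shows that the slope towards $z_y$ is $2(q-1)/(q+1)$. So $\Lambda_y(z_y)=1$, and the outgoing slopes add up to $-1/c_1$.
\end{proof}

\subsection{The skeleton}

Fix $G$. Let $ds_H$ be the length element of $W_H$.

\begin{lem} \label{core length}
On $H\bs\CB$ we have $ds_H=\vol(H_\xi)\,d\lambda$.
\end{lem}

\begin{proof}
By \S\ref{sec stable}(d), the length element $ds_H/\vol(H_\xi)$ on $\CB$ does not depend on $H$. For $G=D^1$, take $H=D^1$.

For $G=\SL_2(K)$, this length element is $G$-invariant. Take $z_y=o$. By Lemmas \ref{harmonic} and \ref{core values}, on an edge at $o$ the non-constant function $\Lambda_y$ is affine both for this length element and for $d\lambda$. So the length element is $\kappa\,d\lambda$ for a constant $\kappa$.

To find $\kappa$, take $H=H(1)$. Then $H\bs\CB$ consists of $q+1$ rays, each of length
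$$
\kappa\vol(H(1))\sum_{d\geq0}q^{-d}=\frac{\kappa}{q^2-1}.
$$
Use the notation of Lemma \ref{total genus} with $N=1$. The functions $\phi(\be)$ with $\be\neq0$ are invertible on $W_1$. At a given end, one of them is a parameter of the corresponding branch. Its valuation tends to $0$ at this end, and by harmonicity it has slope $1$ along the whole ray. At $o$, the $q^2-1$ functions $\phi(\be)$ have the same valuation by symmetry, and their product has valuation $1$. So the ray has length $1/(q^2-1)$, and $\kappa=1$.
\end{proof}

\begin{thm} \label{skeleton}
There is a $G$-equivariant injection $T\to M$ which extends $\CB\to M$ and sends $(y,q^l)$ to $\xi(y,l)$ for $l\equiv e\pmod 2$. For every $H$, it identifies $\Gamma_H$ isometrically with the skeleton of $W_H$, and $g_H$ with the genus function.
\end{thm}

\begin{proof}
If $H'$ is normal in $H$, then $H/H'$ preserves the distance to $H'\bs\CB$. So $R_{y,H'}$ maps bijectively onto $R_{y,H}$. The limit of these paths is a path $R_y\subset M$ from $z_y$ to $y$.

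Let $H$ be so small that it fixes a neighborhood of $z_y$ in $\CB$. On that neighborhood, $\Lambda_y^H=\vol(H)\Lambda_y$ and $ds_H=\vol(H)\,d\lambda$. By Lemma \ref{core values}, the slopes of $\Lambda_y^H$ at $z_y$ along $H\bs\CB$ add up to $-1/c_e$. By Lemma \ref{harmonic}, $\Lambda_y^H$ therefore has slope $1/c_e$ along the whole of $R_{y,H}$. Thus, for $\xi\in R_y\setminus\{y\}$ and all sufficiently small $H$,
\begin{equation} \label{ray length}
c_e\big(\Lambda_y(\xi)-1\big)=\frac1{\vol(H)}\int_{z_y}^\xi ds_H.
\end{equation}
So $\Lambda_y$ is an increasing bijection from $R_y\setminus\{y\}$ to $[1,\infty)$. Denote by $(y,r)$ the point where it equals $r$.

Let $y'\neq y$ and $r>1$. For small $H$, the inequality $\Lambda_y(y')\geq r$ is equivalent to $\Lambda_y^H(y'_H)\geq\Lambda_y^H((y,r)_H)$. We know that $\Lambda_y^H$ is at most $\vol(H)$ on $H\bs\CB$, is increasing along $R_{y,H}$, and is locally constant elsewhere. So the inequality says that $R_{y',H}$ contains $(y,r)_H$. In the limit,
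$$
(y,r)\in R_{y'}\quad\Longleftrightarrow\quad\Lambda_y(y')\geq r.
$$
In that case $z_y=z_{y'}$, and $(y,r)=(y',r)$ by \eqref{ray length}. Moreover, \eqref{quadric} then gives $\val(y'^-)>\val(a)$. Hence $\beta_{y'}\equiv\beta_y\pmod{\Pi^{e+1}}$, so that $E_{y'}\simeq E_y$. This shows that the paths $R_y$ are glued exactly as in the definition of $T$.

By \eqref{lambda orbit}, the stabilizer of $(y,r)$ in $G$ is defined by $q^{\nu(h^+-1)}\geq r$. It is open. So \eqref{ray length} and \S\ref{sec stable}(d) give $ds_H=\vol(H_\xi)\,c_e\,dr$ for every $H$.

At $\xi=\xi(y,l)$, the function $\varphi$ in the proof of Lemma \ref{harmonic} has non-constant reduction after scaling. So for small $H$, the function $\Lambda_y^H$ is not locally constant at $\xi_H$. Since $\Lambda_y(\xi)=q^l>1$, it follows that $\xi=(y,q^l)$. By Proposition \ref{count} and Lemma \ref{curves}(3), the genus function of $W_H$ is $g_H$. By Lemma \ref{tree}, $W_H$ is simply connected and its ends are those of $H\bs\CB$. Now apply \S\ref{sec stable}(a).
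\end{proof}

\subsubsection*{The branches of the tree}

For the explicit formulas we need to count the edges of $T$. A \emph{segment of level $l$} above $z_y$ is the following part of the ray of $y$, of $\lambda$-length $\lambda_l$:
\begin{align*}
e=0,\ l\geq2\text{ even}:&\qquad q^{l-2}<r\leq q^l,\qquad \lambda_l=q^{l-1};\\
e=1,\ l\geq1:&\qquad q^{l-1}<r\leq q^l,\qquad \lambda_l=\tfrac14(q+1)q^{l-1}.
\end{align*}

\begin{lem} \label{segments}
The tree $T$ does not branch in the interior of a segment. The slope maps the set of segments of level $l$ above $z$ onto $D_{e,l}$. The fiber containing the segment of $y$ consists of the distinct segments of the points $\tau y$, $\tau\in E_y^1/E^1_{y,l}$. In particular, there are $s_l$ such segments.
\end{lem}

\begin{proof}
Branching occurs only at integral powers of $q$. Suppose that $e=0$ and $l(y,y')=2m-1>0$. At $y'$, the right-hand side of \eqref{quadric} has valuation $2q^m\val(a)$. Since $y'^-\in Da$, the left-hand side is zero or has valuation in $(q+1)q^\ZZ\val(a)$. This contradiction proves the first assertion.

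If $l\equiv e\pmod 2$, the other assertions follow from Lemma \ref{disjoint} and Proposition \ref{count}. Let $e=1$ and $l=2m$, so that $D_{1,l}=D_{1,l-1}$. Suppose that $l(y,y')\geq l-1$. Then $\beta_{y'}\equiv\beta_y\pmod{\Pi^{m+1}}$, so $\val(y'^-)\geq q^m\val(a)$. Hence, in the coordinates of Lemma \ref{curves} at level $l-1$, the point $y'$ satisfies $\su=0$ and $\sw^q+\sw=0$. All $q$ solutions are attained by points of $E^1_{l-1}\,y$. So $l(\tau y,y')\geq l$ for some $\tau\in E^1_{l-1}$, as required.
\end{proof}

\section{The height formula}

In this section we complete the proof of Theorem \ref{main}, and then evaluate the local terms for Eichler and principal levels.

\subsection{Proof of the main theorem}

By Proposition \ref{local formula} and Theorem \ref{skeleton}, only the boundary values remain to be checked.

In the split case, the labelling of the ends in Proposition \ref{local formula} is an $\SL_2(O)$-equivariant map from the set $\PP^1(K)$ of ends of $\CB$ to $\PP^1(K)$. The stabilizer of a line fixes no other line, so this map is the identity. This proves \eqref{eps split}.

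In both cases, let $\xi$ be a point of $\Gamma_H$ outside $H\bs\CB$. Summing \eqref{laplace} over the finite tree beyond $\xi$, we see that
\begin{equation} \label{slope}
\text{the slope of $f$ at $\xi$ towards $H\bs\CB$ is }2g_H^+(\xi)-1.
\end{equation}

Now consider the nonsplit case. By Lemma \ref{tree}, there is only one point above a vertex $z$. Take $y$ with $z_y=z$. The ray of $y$ meets $\Gamma_H$ in an interval $1\leq r\leq r_0$. The maximal discs containing the images of $y$ in $W_H$ and in $\Omega$ have boundary points $(y,r_0)$ and $(y,1)$ respectively. Take coordinates on them centered at $y$. In each disc, $(y,r)$ corresponds to the closed disc of radius $q^{-s}$, where $s$ is its distance from the boundary point. Near $y$ the map $W_H\to\Omega$ multiplies radii by the absolute value of its derivative. So for large $r_1$,
$$
f(y)=c_0\int_1^{r_1}\vol(G_{(y,r)})\,dr-c_0\int_{r_0}^{r_1}\vol(H_{(y,r)})\,dr.
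$$
By \eqref{slope},
$$
f(z)-f(y)=c_0\int_1^{r_0}\big(2g_H^+(y,r)-1\big)\vol(H_{(y,r)})\,dr.
$$
For $r>r_0$ we have $g_H^+=0$, and for large $r$ we have $G_{(y,r)}\subset H$. Adding the two equations gives \eqref{boundary nonsplit}. This proves Theorem \ref{main}. \qed

\subsection{Explicit formulas}

Recall $\alpha_h$, $\gamma_L$ and $B_i$ from \eqref{gamma} and the lines around it. Define
\begin{align*}
P_{2h}&=(q^2-1)\sum_{m=1}^hq^{5m-3}(q\alpha_{h+1-m}-1)^2,\\
P_{2h-1}&=\frac{(q+1)(q^2-1)}2\Big(\sum_{m=1}^hq^{5m-5}(\alpha_{h+1-m}-1)^2+\sum_{m=2}^hq^{5m-8}(q^2\alpha_{h+1-m}-1)^2\Big),\\
Q_{2h}&=\frac1{q^2-1}\sum_{m=1}^hq^{1-\floor{m/2}}\big(q^{2h+1}-q^{2m-1}-(q+1)q^{3m-1-2\ceil{m/2}}\big)^2,\\
Q_{2h-1}&=\frac1{2(q-1)}\sum_{l=1}^{2h-1}q^{1-\ceil{l/4}}\big(q^{2h}-q^{2\floor{l/2}}-(q+1)q^{l-1}\big)^2.
\end{align*}

\begin{thm} \label{explicit}
Let $q$ be odd and $n\geq1$. In each case, $\rho$ denotes the volume of the group.
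\begin{enumerate}[(1)]
\item Put $\rho=q^{2-3n}/(q+1)$ and $\Phi_i=B_i-2+\sum_{j=0}^{i-1}B_j\gamma_{2n-2-j}$. Then
$$
\epsilon(H(n))=n-\frac{\rho^2}4\Big(\sum_{i=0}^{2n-2}B_iP_{2n-2-i}+\sum_{i=1}^{2n-2}\frac{\Phi_i^2}{2B_i}+\frac{q\,\Phi_{2n-1}^2}{(q-1)B_{2n-1}}\Big).
$$
\item Put $n_1=\ceil{n/2}$, $n_2=\floor{n/2}$ and $\rho=q^{1-n_1-2n_2}/(q+1)$. Then
\begin{align*}
\epsilon(H_D(n))=\ &n_2+\rho\sum_{m=1}^{n_1-1}q^{2m}\alpha_{n_1-m}-\rho\sum_{m=1}^{2n_2}q^{2m-1-\max(0,\,m-n_1)}\\
&-\frac{\rho^2}{4(q-1)}\Big(2P_{2n_1-2}+(q+1)\big(P_{2n_2-1}+\tfrac14\gamma_{2n_2-1}^2\big)\Big).
\end{align*}
\item Put $\rho=(q-1)q^{1-n}/(q+1)$ and $\sigma_i=2q^i/(q-1)+(-1)^i$. Then
\begin{align*}
\epsilon(H_0(n))=\ &\frac{3n}4-\frac q{q^2-1}+\frac{q^{1-n}}{q-1}-\frac14\sum_{i=0}^{n-1}(1-\rho\sigma_i)^2-\frac{\rho^2}4\sum_{i=2}^{2n-2}Q_{\min(i,2n-i)-2}\\
&-\frac{\rho^2}4\Big(\frac{2(q+1)^2}{(q-1)^3}+\frac q{(q-1)^2}\sum_{j=1}^{n-1}\big(q^{2\min(j,n-j)-1}+1\big)^2\Big).
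\end{align*}
\end{enumerate}
\end{thm}

The rest of this section is the proof. In all three cases $H\bs\CB$ has no leaf, so it is contained in $\Gamma_H$. We use two observations.

First, let $z$ be a point of $H\bs\CB$ of valence $d$ in that tree, and let $\gamma$ be twice the total genus at and above $z$. By \eqref{laplace} and \eqref{slope}, the slopes of $f$ at $z$ along $H\bs\CB$ add up to $\gamma-2+d$.

Second, let $z\in\CB$ be fixed by $H$. Suppose that $N_l$ segments of level $l$ above $z$ map into $\Gamma_H$, that they form $r_l$ orbits of equal size, and that $g_H^+$ has the same value on all of them. Each image has length $\rho\lambda_lr_l/N_l$. By \eqref{slope}, their total energy is
\begin{equation} \label{bush}
\rho\,\lambda_l\,r_l^2\,(2g_H^+-1)^2/N_l.
\end{equation}

\subsubsection*{Principal levels}

Suppose that $H$ acts trivially on the curves of level $\leq L$ at and above $z$, where $L\equiv e\pmod 2$, and that $g_H=0$ at all higher levels. Then $N_l=r_l=s_l$ for $l\leq L$. By Lemma \ref{segments}, on a segment of level $l$,
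$$
2g_H^+=\begin{cases}
q\,\alpha_{h+1-m}, & L=2h,\ l=2m,\\
\alpha_{h+1-m}, & L=2h-1,\ l=2m-1,\\
q^2\alpha_{h+1-m}, & L=2h-1,\ l=2m-2.
\end{cases}
$$
By \eqref{bush} and \eqref{sl}, the energy above $z$ is $\rho P_L$. Twice the total genus is $\gamma_L$.

Let $H=H(n)$. By the proof of Proposition \ref{count}, this applies with $L=2n-2-i$ to the points at distance $i/2\leq n-1$ from $o$, and there is no genus elsewhere. The tree $H\bs\CB$ is the ball of radius $n-1$ together with $B_{2n-1}$ rays. The half-edges of the ball have length $\rho/2$, and the rays have length $\rho q/(q-1)$. By symmetry and the first observation, the slope on each of the $B_i$ half-edges or rays starting at distance $(i-1)/2$ from $o$ is $\Phi_i/B_i$. The boundary values are all $n$. Now \eqref{eps split} gives (1).

Let $H=H_D(n)$. It acts trivially on the curves of level $l<n$. For $l\geq n$ it contains $E^1_l$, which gives all $q$ translations of $\sw$, so that $g_H=0$. Hence $L=2n_1-2$ at the vertices and $L=2n_2-1$ at the midpoints.

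For unramified $E$ and $1\leq i\leq2j+1$, the set of $h\in D^1$ with $\nu(h^+-1)\geq2i$ and $\nu(h^-)\geq2j+1$ has volume $q^{1-i-2j}/(q+1)$. So on a segment of level $2m$,
$$
\lambda_{2m}\vol(G_\xi)=\frac{q^{m-2\floor{m/2}}}{q+1}.
$$
If $m\leq2n_2$, then $\vol(H_\xi)=\rho\,q^{-\max(0,\,m-n_1)}$. If $m>2n_2$, then $H_\xi=G_\xi$. By \eqref{boundary nonsplit}, $f(o)=f(o')$ is the first line of the formula in (2). An edge of $\CB$ has length $\rho$, and $f$ has slope $\pm\gamma_{2n_2-1}/2$ on its two halves. Now \eqref{eps nonsplit} gives (2).

\subsubsection*{Eichler level: the branches}

Let $H=H_0(n)$. Identify the apartment of the diagonal torus with $\RR$, so that $o=0$ and $H$ is the pointwise stabilizer of $[0,n]$. Put $J=\mathrm{diag}(1,-1)$. A diagonal element of $H$ has the form $h=c+sJ$ with $c^2-s^2=1$. If $h\equiv1\pmod\varpi$, then for any $y$,
\begin{equation} \label{torus}
\nu(h^+-1)=\min\big(4\val(s),\,2\val(s)+\nu(J^+)\big),\qquad \nu(h^-)=2\val(s)+\nu(J^-).
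\end{equation}

Suppose that $z=z_y$ is at distance $d>0$ from the apartment. Then $J$ has depth $-d$ at $z$. Since $\det J=-1$, we get $\nu(J^+)=\nu(J^-)=-2d$. On a curve of level $l\geq1$, the elements with $\val(s)\geq d+l/2$ give all $q$ translations of $\sw$. If $z$ is a vertex, those with $\val(s)\geq d$ give a full unipotent subgroup of $\SL_2(\FF_q)$. In both cases the quotient has genus $0$.

Now let $z$ lie on the apartment, and put $k=\min(z,n-z)$. The group $H$ is generated by its diagonal subgroup and two root subgroups, which have depths $z$ and $n-z$ at $z$. A nilpotent $X$ of depth $l/2$ has $\nu(X^+)=\nu(X^-)=l$. So the same argument gives genus $0$ at all levels $l\geq2k$, where the vertex $z$ itself counts as level $0$. At levels $l\leq L=2k-2$, the root subgroups fix all segments and act trivially on all curves. There only the diagonal subgroup matters.

In a diagonal basis adapted to $z$, we have $J^+=-\tr(\beta_y)/(\beta_y-\bar\beta_y)$ and $\nu(J^-)=0$. Call a segment of level $l\leq L$ \emph{good} if $\nu(J^+)\geq l/2$. This means that its class in $D_{e,l}$ contains an element of trace $0$. Let $l\equiv e\pmod2$. If the segment is not good, then by \eqref{torus} the elements with $2\val(s)\geq l-\nu(J^+)$ give all translations of $\sw$, so the genus at its end is $0$. No segment beyond one that is not good is good.

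By \eqref{torus}, the diagonal stabilizer of a good segment is defined by $h\equiv1\pmod{\varpi^{\ceil{l/4}}}$. So $N_l/r_l=(q-1)q^{\ceil{l/4}-1}$. The proportion of good classes in $D_{e,l}$ is $q^{-\ceil{m/2}}$ if $e=0$, and $q^{-\floor{m/2}}$ if $e=1$, where $m=\ceil{l/2}$. Lemma \ref{segments}, \eqref{sl} and \eqref{genus} now give the following table.
$$
\begin{array}{l|l|l}
\text{level} & r_l & 2g_H\text{ at the end of a good segment}\\ \hline
e=0,\ l=2m & (q+1)q^{3m-1-2\ceil{m/2}} & q(q-1)\text{ for odd }m,\quad q-1\text{ for even }m\\
e=1 & 2(q+1)q^{l-1} & q-1\text{ for odd }l,\quad 0\text{ for even }l
\end{array}
$$
By Lemma \ref{segments}, $g_H^+$ has the same value on all good segments of a given level. Summing the table over the levels from $l$ to $L$, we obtain
$$
2r_l\,g_H^+=q^{L+1}-q^{l-1}\quad(e=0),\qquad 2r_l\,g_H^+=2\big(q^{L+1}-q^{2\floor{l/2}}\big)\quad(e=1).
$$
By \eqref{bush}, the energy above $z$ is $\rho\,Q_{2k-2}$.

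At a vertex with $k\geq1$, the group $H$ acts through the diagonal torus of $\SL_2(\FF_q)$. This torus acts freely on the affine curve $\mathsf x_1\mathsf x_2^q-\mathsf x_1^q\mathsf x_2=1$, whose Euler characteristic is $1-q^2$, and it has four orbits at infinity. So $2g_H(z)=q-1$. Altogether, for $0<z<n$, twice the total genus at and above $z$ is $q^{2k-1}-1$ at a vertex and $2(q^{2k-1}-1)$ at a midpoint.

\subsubsection*{Eichler level: the Dirichlet problem}

The tree $H\bs\CB$ consists of the path $[0,n]$, whose edges have length $\rho$, of one ray at each of $0$ and $n$, and of two rays at each interior vertex. The $d$-th edge of a ray of the first kind comes from an orbit of size $q^d$. For the second kind the size is $\frac12(q-1)q^{d-1}$. So the rays have lengths $\rho/(q-1)$ and $2\rho q/(q-1)^2$ respectively. By the first observation, the restriction of $f$ to this tree has Laplacian $q^{2k-1}+1$ at an interior vertex of $[0,n]$, Laplacian $2(q^{2k-1}-1)$ at a midpoint of $[0,n]$, and Laplacian $0$ elsewhere. Its boundary values are \eqref{eichler boundary}.

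Let $f_1$ be the function on $H\bs\CB$ which is symmetric under $z\mapsto n-z$ and has the following properties.
\begin{enumerate}[(i)]
\item $f_1(0)=n+\rho(q+1)/(q-1)^2=n+q^{1-n}/(q-1)$.
\item On the half-edge $[i/2,(i+1)/2]$ with $0\leq i<n$, its slope is $\sigma_i-1/\rho$.
\item Its outward slope is $-(q+1)/(q-1)$ on the rays at $0$ and $n$, and $-(q^{2k-1}+1)/2$ on the other rays.
\end{enumerate}
For an integer $j\leq n/2$ we get $f_1(j)=n-j+\rho(q^{2j}+q)/(q-1)^2$. Hence $f_1=n-k$ at the end of every ray. Using $\sigma_{n-1}+\sigma_n=2/\rho$ at the center, we see that $f_1$ has the same Laplacian as $f$, except that its Laplacian at $0$ and at $n$ is $-1/\rho$.

Let $j$ now denote the projection to $[0,n]$, viewed as a function. Its Laplacian is $1/\rho$ at $0$ and $-1/\rho$ at $n$. Let $\CG=c_0\Lambda_y|_\CB$ with $z_y=o$. By Lemmas \ref{core values} and \ref{core length}, $\CG$ vanishes at the ends of $H\bs\CB$, has Laplacian $-1/\rho$ at $o$, and is harmonic elsewhere. Comparing Laplacians and boundary values, we obtain
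$$
f=f_1-j-2\CG\qquad\text{on }H\bs\CB.
$$
Since $\CG$ is radial, its flux through the ends is distributed according to $d\theta$. So integration by parts gives $\rho\,\CE(\phi,\CG)=\phi(o)-\int\phi\,d\theta$ for every piecewise affine $\phi$, where $\CE(\cdot,\cdot)$ is the bilinear form of the energy. Moreover, $\rho\,\CE(j)=n$, and $\CE(f_1,j)=0$ by symmetry. Therefore
$$
\int f\,d\theta-\frac\rho4\,\CE\big(f|_{H\bs\CB}\big)=f_1(0)-\CG(o)-\frac n4-\frac\rho4\,\CE(f_1).
$$
Here $\CG(o)=q/(q^2-1)$, and $\CE(f_1)$ is read off from (ii) and (iii). Subtracting $\rho/4$ times the energies $\rho\,Q_{2k-2}$ of the branches gives (3). This proves Theorem \ref{explicit}. \qed

\begin{remark}
A conjugate of $H(1)$ is a normal subgroup of $H_0(2)$ of index prime to $q$. A Galois cover of such a degree splits over every disc, so its discrepancy is $0$. This explains the equality $\epsilon(H(1))=\epsilon(H_0(2))$ in \S\ref{sec examples}, which parts (1) and (3) of Theorem \ref{explicit} give by different computations.
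\end{remark}

\end{document}
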